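\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Om}{\Omega^{\circ}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reach}{\rightsquigarrow}

\begin{document}
\title{Invariance entropy, static feedbacks and memoryless coders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For accessible nonlinear systems in discrete time, it is shown that the
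minimal data rate for keeping the state in a compact set $Q$ can be approached
without a clock and without memory at the sensor. The invariance entropy of
$Q$ is the infimum of the entropies of static state feedbacks with finitely
many values. For nondegenerate analytic systems, a fixed partition of $Q$ into
$N\geq2$ sets and a controller reading finitely many past symbols can render
$Q$ robustly invariant if and only if $\log N$ exceeds the invariance entropy.
This is an analogue of Krieger's generator theorem for control systems.
\end{abstract}
\maketitle

\section{Introduction}

The invariance entropy $h_{inv}(Q)$, or topological feedback entropy, is the
smallest data rate above which a control system can be kept in a compact set
$Q$, cf. Nair, Evans, Mareels and Moran \cite{NEMM}, Colonius and Kawan
\cite{CK} and Kawan \cite{Kaw13}. We study it for systems
\begin{equation}
x_{k+1}=f(x_{k},u_{k}),\qquad k=0,1,2,\ldots, \label{system}
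\end{equation}
with states in a space $M$ and control values in a set $\Omega$. The solution
with initial state $x$ and control $u$ is written $\varphi(k,x,u)$.

The data rate theorem behind this interpretation is proved by block coding.
The state is measured at the times $0,\tau,2\tau,\ldots$, each measurement
selects an open-loop control of length $\tau$, and $\tau$ tends to infinity.
The same limit occurs in the description of $h_{inv}(Q)$ by invariant
partitions \cite[Theorem 2.3]{Kaw13}, and it is built into the metric
invariance entropy and the coder-controllers of Colonius \cite{Col}. In such a
scheme the sensor shares a clock with the controller. The entropy of a
dynamical system needs no device of this kind. It is approximated by
partitions which are read at every time step, and by Krieger's theorem
\cite{Kri70} an ergodic automorphism of entropy less than $\log N$ has a
generating partition with $N$ elements.

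This paper proves counterparts of both statements for control systems. We
assume accessibility and a mild nondegeneracy condition, but neither
hyperbolicity nor complete controllability. The first main result, Theorem
\ref{Theorem_static}, states that
\[
h_{inv}(Q)=\inf\nolimits_{\kappa}h_{0}(\kappa).
\]
Here $\kappa$ runs through the static feedbacks $u_{k}=\kappa(x_{k})$ with
finitely many values which keep the system in the interior of $Q$, and
$h_{0}(\kappa)$ is the topological entropy of the control sequences in the
closed loop. Thus invariant partitions with $\tau=1$ suffice. The second main
result, Theorem \ref{Theorem_coder}, concerns loops of the form
\[
s_{k}=\gamma(x_{k})\in\{0,\ldots,N-1\},\qquad u_{k}=\delta(s_{k-\Delta
+1},\ldots,s_{k}).
\]
If $\log N>h_{inv}(Q)$, then some loop of this form renders $Q$ invariant,
even under small persistent disturbances. For analytic systems the strict
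inequality is also necessary. In particular, a single binary sensor without
memory suffices precisely when $h_{inv}(Q)<\log2$, whatever the dimension of
the state space.

The obstacle is that a static map knows neither the position in a block nor
the controls used before. For general continuous systems this does increase
the entropy (Example \ref{Example_gap}). For accessible systems we let the
state itself carry the clock. We take a long control which loses as little
volume as possible through the boundary of $Q$. A random subset of the
surviving states, of polynomially small proportion, turns out to have pairwise
disjoint images. The top of the resulting tower is then steered back to its
base by a static feedback which uses few control words.

Memoryless coding for linear systems goes back to Wong and Brockett \cite{WB},
whose conditions are sharp for scalar systems; see also Fagnani and Zampieri
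\cite{FZ} and Li and Baillieul \cite{LB}. Kostina, Peres, Ranade and Sellke
\cite{KPRS} find the minimal alphabet for linear stochastic systems, using a
coder with memory. Tomar, Rungger and Zamani \cite{TRZ} define an entropy by
covers with time step one, in which the coder chooses among overlapping sets
according to the whole past. They also bound the rate of static schemes for
uncertain linear systems. Zhong, Huang and Zou \cite{ZHZ} ask for generators
in that framework and obtain them when $Q$ is finite. Tomar, Kawan and Zamani
\cite{TKZ} compute upper bounds for $h_{inv}(Q)$ from finite graphs and leave
the gap to the true value open. Corollary \ref{Corollary_graph} shows that the
best bound of this kind converges to $h_{inv}(Q)$, already for $\tau=1$.

Several tools are adapted from earlier work. The lower bound for invariance
entropy by escape rates is due to Kawan \cite{Kaw11}; for hyperbolic sets it
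is developed in \cite{DK,Kaw20}. As in \cite{Col}, we put a probability
measure on the control range, stop the system when it leaves $Q$, and pass to
subsets which are relatively invariant. For regular controls in discrete time
see Jakubczyk and Sontag \cite{JS} and Albertini and Sontag \cite{AS}. Towers
and marker words come from Rokhlin's lemma and from Krieger's embedding
theorem \cite{Kri82}. Lemma \ref{Lemma_selection} is a random covering
argument (cf. Lov\'{a}sz \cite{Lov}) in the form suggested by the functional
representation lemma of Li and El Gamal \cite{LE}, which Atay, Chandrasekaran
and Kostina \cite{ACK} apply to control with history-dependent coders. The
idea that a controller can signal to the sensor through the plant appears,
e.g., in Sahai and Mitter \cite{SM}.

The paper is organized as follows. Section \ref{Section_def} introduces the
entropy of a static feedback and the assumptions. Section
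\ref{Section_escape} constructs long controls with nearly minimal escape rate.
Section \ref{Section_tower} turns them into towers and proves the first main
result. Section \ref{Section_coder} treats coder-controllers and ends with
examples.

\textbf{Notation.} The closed ball in $M$ with center $x$ and radius $r$ is
$B(x,r)$. Euclidean spaces carry the maximum norm $|\cdot|$, and $\pr$ is the
projection from $M\times\Omega$ to $M$.

\section{The entropy of static feedbacks}\label{Section_def}

For the definitions it is enough that $M$ and $\Omega$ are metric spaces and
$f$ is continuous. Let $Q\subset M$ be nonvoid and compact with interior $W$.
We suppose that $Q$ is \emph{strongly invariant}: for every $x\in Q$ there is
$\omega\in\Omega$ with $f(x,\omega)\in W$. For $u\in\Omega^{n}$ consider the
open set
\[
W(u):=\{x\in M\mid\varphi(t,x,u)\in W\text{ for }t=1,\ldots,n\}.
\]
Let $r_{inv}(n)$ be the least number of these sets needed to cover $Q$. This
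number is finite and submultiplicative, and
\[
h_{inv}(Q):=\lim_{n\rightarrow\infty}\frac{1}{n}\log r_{inv}(n).
\]
This is the version of invariance entropy which Colonius, Kawan and Nair
\cite{CKN} identify with topological feedback entropy. The version with $Q$ in
place of $W$ is treated in Corollary \ref{Corollary_tau}.

\begin{definition}
Let $\eps\geq0$. A \emph{static feedback with margin $\eps$} is a Borel map
$\kappa:Q\rightarrow\Omega$ with finitely many values such that
$B(f(x,\kappa(x)),\eps)\subset W$ for all $x\in Q$. An
\emph{$\eps$-trajectory} is a sequence with $x_{0}\in Q$ and $x_{k+1}\in
B(f(x_{k},\kappa(x_{k})),\eps)$. With $\mathcal{W}_{n}(\kappa,\eps)$ the set
of words $(\kappa(x_{0}),\ldots,\kappa(x_{n-1}))$ generated by
$\eps$-trajectories, put
\[
h_{\eps}(\kappa):=\lim_{n\rightarrow\infty}\frac{1}{n}\log\#\mathcal{W}
_{n}(\kappa,\eps).
\]
A static feedback with margin $0$ is just called a static feedback.
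\end{definition}

The limit exists by submultiplicativity. The sets $W(u)$, $u\in\mathcal{W}
_{n}(\kappa,0)$, cover $Q$, and therefore
\begin{equation}
h_{inv}(Q)\leq h_{0}(\kappa)\leq h_{\eps}(\kappa). \label{trivial}
\end{equation}

\begin{remark}\label{Remark_partition}
An invariant partition $\mathcal{C}_{\tau}$ consists of a finite Borel
partition $\mathcal{P}$ of $Q$ and controls $F(P)\in\Omega^{\tau}$ with
$P\subset W(F(P))$ for $P\in\mathcal{P}$. Its entropy $h(\mathcal{C}_{\tau})$
is the growth rate, per unit of time, of the number of itineraries of the map
$x\mapsto\varphi(\tau,x,F(P))$, $x\in P$. It is at least $h_{inv}(Q)$. Given a
static feedback $\kappa$ and any $\tau$, one may partition $Q$ according to
the first $\tau$ control values in the closed loop. This is an invariant
partition with entropy $h_{0}(\kappa)$.
\end{remark}

Without further assumptions the first inequality in (\ref{trivial}) can be
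strict, uniformly in $\kappa$.

\begin{example}\label{Example_gap}
Let $\Omega=\{1,\ldots,p\}$ with $p\geq4$, let $\Pi$ be the set of its
two-element subsets, and let $X$ be the Cantor space of all sequences of pairs
$(a,b)\in\Omega^{2}$ with $a\neq b$. Put $Q=X\sqcup(\Pi\times X)$ and
$M=Q\sqcup\{\dagger\}$, so that $W=Q$. For $\xi\in X$ and $P\in\Pi$ define
\[
f\bigl((a,b)\xi,a\bigr)=(\{a,b\},\xi),\qquad f\bigl((P,\xi),\omega
\bigr)=\xi\ \text{ if }\omega\in P,
\]
and let $f=\dagger$ in all other cases. The first entry $a$ of each pair must
be applied, and it may then be repeated. Hence $h_{inv}(Q)=\frac{1}{2}\log p$.

Let $\kappa$ be a static feedback. Given $\xi$ and $P$, put $b=\kappa(P,\xi)$
and let $a$ be the other element of $P$. Starting in $(a,b)\xi$, the closed
loop applies $a$ and $b$ and arrives in $\xi$. So every word generated from a
point of $X$ has at least $\binom{p}{2}$ extensions to the left by two
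letters, and $h_{0}(\kappa)\geq\frac{1}{2}\log\binom{p}{2}>h_{inv}(Q)$.
\end{example}

From now on $M$ is a $C^{\infty}$-manifold of dimension $d\geq1$. We realize
it as a closed submanifold of some $\mathbb{R}^{D}$, with the distance
$|x-x^{\prime}|$ and the Riemannian volume $\vol$. The control range
$\Omega\subset\mathbb{R}^{m}$ is compact and is the closure of its interior
$\Om$, and $\nu$ denotes normalized Lebesgue measure on $\Om$. The map $f$ is
$C^{1}$ on $M\times\tilde{\Omega}$ for an open set $\tilde{\Omega}
\supset\Omega$.

\begin{definition}
A \emph{path} of length $k\geq1$ is a pair $(x,u)\in M\times(\Om)^{k}$ with
$x\in W(u)$. Its \emph{states} are $x_{t}=\varphi(t,x,u)$, $0\leq t\leq k$,
and its \emph{steps} are the pairs $(x_{t},u_{t})$, $0\leq t<k$. It is
\emph{regular} if $\partial_{u}\varphi(k,x,u)$ has rank $d$. We write $x\reach
x^{\prime}$ if a regular path leads from $x$ to $x^{\prime}$.
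\end{definition}

The paths of a given length form an open set. A path followed by a regular
path is regular; in particular, $\reach$ is transitive. The following two
conditions are assumed in the rest of the paper.

\begin{itemize}
\item[(A1)] Every $x\in Q$ is the initial state of a regular path.
\item[(A2)] The open set $G_{0}$ of all $(x,\omega)\in W\times\Om$ at which
$\partial_{x}f$ is invertible and $\partial_{\omega}f\neq0$ has full measure
in $W\times\Om$.
\end{itemize}

A third condition is used only for the strict inequality in Theorem
\ref{Theorem_coder}(ii).

\begin{itemize}
\item[(A3)] For every $x\in Q$ there is $k$ such that $\partial_{u}
\varphi(k,x,u)$ has rank $d$ for a dense set of $u\in\Omega^{k}$.
\end{itemize}

\begin{proposition}\label{Proposition_analytic}
Let $M$ and $f$ be real analytic, with $M$ and $\tilde{\Omega}$ connected.
Suppose that $\partial_{x}f$ is invertible at some point and that the set of
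states reachable from any $x\in M$ has nonvoid interior. Then (A1)--(A3) hold
for every compact strongly invariant set $Q$.
\end{proposition}

\begin{proof}
Let $x\in Q$. By Sard's theorem one of the maps $\varphi(k,x,\cdot)$ on
$\tilde{\Omega}^{k}$ has a regular point. By analyticity almost all its points
are regular, which gives (A3). By strong invariance the controls of the paths
of length $k$ starting in $x$ form a nonvoid open set, and (A1) follows.
Neither $\partial_{\omega}f$ nor $\det\partial_{x}f$ vanishes identically, so
analyticity also gives (A2).
\end{proof}

\begin{remark}
The closure of a control set need not be strongly invariant, but any block
strategy which returns to its initial set yields a strongly invariant set.
Suppose that $C$ is a compact subset of an open set $O$, and that each point
of $C$ is kept in $O$ and steered to $\inte C$ by one of the controls
$u^{1},\ldots,u^{r}\in\Omega^{n}$. By continuity there are compact sets
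$C_{j,t}\subset O$ with $\bigcup_{j}C_{j,0}=C$, $C_{j,n}=C$ and $f(C_{j,t}
,u_{t}^{j})\subset\inte C_{j,t+1}$. Their union $Q$ is strongly invariant,
$C\subset Q\subset O$, and $h_{inv}(Q)\leq\frac{1}{n}\log r$.
\end{remark}

\section{Escape rates and relative invariance}\label{Section_escape}

We start with two facts on paths with random controls.

\begin{lemma}\label{Lemma_regular}
Let $\mathcal{N}$ be a neighborhood, in the set of paths of length $k$, of a
regular path from $a$ to $b$. There are open sets $U\ni a$, $U^{\prime}\ni b$
and $c>0$ such that $x\reach x^{\prime}$ for all $x\in U$, $x^{\prime}\in
U^{\prime}$, and
\[
\nu^{k}\{u\mid(x,u)\in\mathcal{N},\ \varphi(k,x,u)\in E\}\geq c\vol(E)
\]
for all $x\in U$ and all Borel sets $E\subset U^{\prime}$.
\end{lemma}

\begin{proof}
Split the coordinates as $u=(u^{\prime},u^{\prime\prime})\in\mathbb{R}
^{d}\times\mathbb{R}^{mk-d}$ so that $\partial_{u^{\prime}}\varphi$ is
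invertible at the given path. The map $(x,u)\mapsto(x,\varphi(k,x,u),u^{\prime
\prime})$ sends a neighborhood of this path, consisting of regular paths in
$\mathcal{N}$, diffeomorphically and with bounded Jacobian onto a product
$U\times U^{\prime}\times U^{\prime\prime}$. Now change variables with $x$
fixed.
\end{proof}

\begin{lemma}\label{Lemma_generic}
Let $G_{1}\subset G_{0}$ be a Borel set of full measure. Then $(\vol\times
\nu^{k})$-almost every path of length $k$ starting in $W$ has all steps in
$G_{1}$ and pairwise distinct states.
\end{lemma}

\begin{proof}
Let $\mu_{0}$ be the volume on $W$, and let $\mu_{t+1}$ be the restriction to
$W$ of the image of $\mu_{t}\times\nu$ under $f$. Since $f$ is a submersion on
$G_{0}$, all $\mu_{t}$ are absolutely continuous. The distribution of the step
$(x_{t},u_{t})$ is dominated by $\mu_{t}\times\nu$, which proves the first
claim. For $i<j$ fix $x_{0},u_{0},\ldots,u_{j-2}$. The solutions $\omega$ of
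$f(x_{j-1},\omega)=x_{i}$ at which $\partial_{\omega}f\neq0$ lie locally in a
hypersurface, so they form a null set. The second claim follows from Fubini's
theorem.
\end{proof}

The sets $K_{i}$ in the next lemma take the place of the closures of the
invariant $W$-control sets in \cite[Section 5]{Col}.

\begin{lemma}\label{Lemma_classes}
There are $y_{1},\ldots,y_{\ell}\in W$ such that every $x\in Q$ satisfies
$x\reach y_{i}$ for some $i$, and such that the following holds. Let $K_{i}$
be the closure of the set of end points of paths starting in $y_{i}$. Then the
$K_{i}$ are pairwise disjoint, every path starting in $K_{i}$ stays in $K_{i}
$, $y_{i}\in\inte K_{i}$, and $x\reach y_{i}$ for all $x\in K_{i}$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lemma_regular} the relation $\reach$ is open. Hence (A1) and
compactness give finitely many points with the first property. Take $\ell$
minimal. Then $y_{i}\reach y_{j}$ implies $i=j$, since otherwise $y_{i}$ could
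be omitted. Thus $y_{i}\reach y_{i}$, and $y_{i}\in\inte K_{i}$ by openness.
Paths starting in $K_{i}$ stay there by continuity. If $x\in K_{i}$ and
$x\reach y_{j}$, then $x^{\prime}\reach y_{j}$ for the end point $x^{\prime}$
of some path starting in $y_{i}$. So $y_{i}\reach y_{j}$ and $j=i$. This
proves the last assertion as well as disjointness.
\end{proof}

\begin{definition}
The \emph{minimal escape rate} at $y\in W$ is
\[
\lambda(y):=\sup_{V}\ \liminf_{n\rightarrow\infty}\Bigl(-\frac{1}{n}\log
\sup_{u\in\Omega^{n}}\vol(V\cap W(u))\Bigr),
\]
where $V$ runs through the open neighborhoods of $y$ in $W$.
\end{definition}

Since $r_{inv}(n)$ sets $W(u)$ cover $V$, one has the estimate of \cite{Kaw11},
\begin{equation}
0\leq\lambda(y)\leq h_{inv}(Q). \label{lower}
\end{equation}

The next proposition provides long controls whose escape rate is close to
$\lambda(y_{i})$. It also provides a short passage $P_{1},\ldots,P_{T-1}$ from
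the end of the corresponding paths back to their beginning. The long paths
avoid this passage, and the passage does not depend on their length.

Call a path of length $q>d+1$ \emph{late regular} if the derivative of its end
point with respect to $(u_{d+1},\ldots,u_{q-1})$ has rank $d$. This property
is needed only in Section \ref{Section_coder}.

\begin{proposition}\label{Proposition_long}
Let $(y,K)$ be one of the pairs $(y_{i},K_{i})$ and let $R>\lambda(y)$. There
are $T\geq1$, $c>0$, a compact set $G\subset G_{0}$, a compact set
$\mathcal{L}$ of late regular paths of some length $q$, open sets
$U,U^{\prime}\subset K\cap W$, and compact sets $P\subset U$ and $P_{1}
,\ldots,P_{T-1}\subset K\cap W$ with the following properties.

(i) The sets $P_{1},\ldots,P_{T-1}$ and $P\cup\pr G$ are pairwise disjoint.

(ii) For all $x\in U$ and all Borel sets $E\subset U^{\prime}$,
\[
\nu^{T}\{v\mid\varphi(t,x,v)\in P_{t}\text{ for }0<t<T,\ \varphi(T,x,v)\in
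E\}\geq c\vol(E).
\]

(iii) For arbitrarily large $n$ there are $u\in(\Om)^{n}$ and a Borel set
$A\subset U^{\prime}$ with $\vol(A)\geq e^{-Rn}$ such that, for all $x\in A$,
the pair $(x,u)$ is a path which begins with an element of $\mathcal{L}$, has
all steps in $G$, and ends in $P$.
\end{proposition}

\begin{proof}
Fix $\lambda(y)<R_{1}<R_{2}<R$.

\emph{Step 1: A block which can be repeated.} By Lemmas \ref{Lemma_regular}
and \ref{Lemma_classes} there are open sets $O_{1},\ldots,O_{p}$ covering $K$,
integers $k_{1},\ldots,k_{p}$, a constant $c_{0}>0$ and an open neighborhood
$V\subset K\cap W$ of $y$ with the following property. From any point of
$O_{i}$, a control with distribution $\nu^{k_{i}}$ yields a path ending in a
given Borel set $E\subset V$ with probability at least $c_{0}\vol(E)$. After
shrinking $V$ we also have $b\reach b$ for all $b\in V$.

For arbitrarily large $k$ there is $w\in\Omega^{k}$ such that $V\cap W(w)$
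contains a compact set of volume greater than $e^{-R_{1}k}$. This persists
under small changes of $w$, so we may take $w\in(\Om)^{k}$. The paths $(x,w)$
with $x\in V$ end in $K$. Hence, for some $i$, those which end in $O_{i}$
start in an open set of volume greater than $e^{-R_{1}k}/p$. Choose an open
set $Y$, relatively compact in this set, with $\vol(Y)>e^{-R_{1}k}/p$. Choose
a cube around $w$ all of whose elements yield paths from $Y$ to $O_{i}$. Put
$\tau=k+k_{i}$, and let $\beta$ be the product of the uniform distribution on
the cube and $\nu^{k_{i}}$. Then $\beta\ll\nu^{\tau}$ and
\begin{equation}
\beta\{v\mid(x,v)\text{ is a path ending in }E\}\geq c_{0}\vol(E)\quad
\text{for }x\in Y,\ E\subset Y. \label{block}
\end{equation}
We fix $k$ so large that $c_{0}\vol(Y)/4\geq e^{-R_{2}\tau}$.

\emph{Step 2: Three connecting paths.} Take a regular path from a point of $Y$
to itself. Run through it once, once more, and then $d+2$ times. By Lemma
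\ref{Lemma_generic} a small perturbation of the whole path has pairwise
distinct states and all steps in $G_{0}$. It consists of
\begin{itemize}
\item a regular path from a point $b\in Y$ to a point $a$,
\item a regular path with states $a=a_{0},a_{1},\ldots,a_{T}=a^{\prime}$,
\item a late regular path, of length $q$ say, from $a^{\prime}$ to a point
$b^{\prime}\in Y$.
\end{itemize}
By Lemmas \ref{Lemma_regular} and \ref{Lemma_classes}, $a$ and $a^{\prime}$
lie in $\inte K$. The set
\[
G_{1}:=\{(x,\omega)\in G_{0}\mid x\notin\{a_{1},\ldots,a_{T-1}\}\}
\]
is open, has full measure and contains the steps of the first and the third
path. Choose compact neighborhoods $\mathcal{L}^{\prime}$ of the first path
and $\mathcal{L}$ of the third path, consisting of paths with steps in $G_{1}
$, such that all paths in $\mathcal{L}$ are late regular. Apply Lemma
\ref{Lemma_regular} to them. We obtain neighborhoods $V_{b}\subset Y$ and
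$V_{a}$ of $b$ and $a$, neighborhoods $V_{a^{\prime}}$ and $V_{b^{\prime}
}\subset Y$ of $a^{\prime}$ and $b^{\prime}$, and a common constant $c_{1}>0$.

\emph{Step 3: The set $G$.} For compact $G\subset G_{1}$ and $x\in Y$ let
$e_{G}(x)$ be the $\beta$-probability that $(x,v)$ is a path with a step
outside $G$. By Lemma \ref{Lemma_generic}, $e_{G}(x)$ decreases to $0$ for
almost all $x\in Y$ along a compact exhaustion of $G_{1}$. So we can fix $G$,
containing all steps of the paths in $\mathcal{L}\cup\mathcal{L}^{\prime}$,
such that
\[
Y^{\prime}:=\{x\in Y\mid e_{G}(x)\leq c_{0}\vol(V_{b})/4\}
\]
satisfies $\vol(Y^{\prime})\geq\vol(Y)/2$ and $\vol(Y^{\prime}\cap
V_{b^{\prime}})>0$. Start in any $x\in Y^{\prime}$ and use a control with
distribution $\beta$. By (\ref{block}), the result is a path with steps in $G$
which ends in $Y^{\prime}$ with probability at least $c_{0}\vol(Y)/4\geq
e^{-R_{2}\tau}$. It is a path with steps in $G$ which ends in $V_{b}$ with
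probability at least $c_{0}\vol(V_{b})/2$.

\emph{Step 4: The passage.} The points $a_{1},\ldots,a_{T-1}$ have pairwise
disjoint compact neighborhoods in $W$ which miss $\{a\}\cup\pr G$. Let
$P_{1},\ldots,P_{T-1}$ be their intersections with $K$. Lemma
\ref{Lemma_regular}, applied to the second path, gives $c>0$ and neighborhoods
$U\subset V_{a}\cap K\cap W$ of $a$ and $U^{\prime}\subset V_{a^{\prime}}\cap
K\cap W$ of $a^{\prime}$ satisfying (ii); here we use that paths starting in
$K$ stay in $K$. A small compact neighborhood $P\subset U$ of $a$ satisfies (i).

\emph{Step 5: The long control.} Let $q^{\prime}$ be the length of the first
path, let $j\geq1$, and put $n=q+(j+1)\tau+q^{\prime}$. Choose $u$ with
distribution $\nu^{q}\times\beta^{j+1}\times\nu^{q^{\prime}}$. For $x\in
U^{\prime}$ consider the following event. The path goes to $Y^{\prime}\cap
V_{b^{\prime}}$ along an element of $\mathcal{L}$, returns $j$ times to
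$Y^{\prime}$ and then goes to $V_{b}$ with steps in $G$, and finally goes to
$P$ along an element of $\mathcal{L}^{\prime}$. This event has probability at
least
\[
c_{1}\vol(Y^{\prime}\cap V_{b^{\prime}})\cdot e^{-R_{2}\tau j}\cdot\tfrac
{1}{2}c_{0}\vol(V_{b})\cdot c_{1}\vol(P)\geq c_{2}e^{-R_{2}n},
\]
where $c_{2}>0$ is independent of $x$ and $j$. By Fubini's theorem there is
$u$ for which the event occurs on a set $A\subset U^{\prime}$ of volume at
least $c_{2}\vol(U^{\prime})e^{-R_{2}n}$. For large $j$ this exceeds $e^{-Rn}$.
\end{proof}

\section{Towers and static feedbacks}\label{Section_tower}

The first lemma is a quantitative form of Rokhlin's lemma along a control
sequence. After a tiny change of the control and a polynomial loss of volume,
the time can be read off from the state.

\begin{lemma}\label{Lemma_marker}
Let $G\subset G_{0}$ be compact. For every sufficiently large $L\geq2$ the
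following holds for all large $n$. Let $u\in(\Om)^{n}$, and let $A$ be a Borel
set of positive volume such that $(x,u)$ is a path with steps in $G$ for all
$x\in A$. Then there are $u^{\prime}\in(\Om)^{n}$ and a Borel set $A^{\prime
}\subset A$ with $|u^{\prime}-u|\leq L^{-2n}$ and $\vol(A^{\prime})\geq
n^{-3}\vol(A)$ such that for all $x,z\in A^{\prime}$
\begin{align}
|\varphi(t,x,u^{\prime})-\varphi(t,x,u)| &  \leq L^{-n} &  &  \text{for
}0\leq t\leq n,\label{close}\\
|\varphi(i,x,u^{\prime})-\varphi(j,z,u^{\prime})| &  >L^{-5n} &  &  \text{for
}0\leq i<j\leq n. \label{separated}
\end{align}
\end{lemma}

\begin{proof}
By compactness there is $r>0$ such that, for large $L$, the closed
$r$-neighborhood of every point of $G$ lies in $G_{0}$, and on this
neighborhood
\begin{align}
|f(x,\omega)-f(\tilde{x},\tilde{\omega})| &  \leq L\max(|x-\tilde
{x}|,|\omega-\tilde{\omega}|),\label{L1}\\
|f(x,\omega)-f(\tilde{x},\omega)| &  \geq|x-\tilde{x}|/L,\label{L2}\\
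|f(x,\omega)-f(x,\tilde{\omega})| &  \geq|\omega-\tilde{\omega}|/L. \label{L3}
\end{align}
In (\ref{L3}) it is required that $\omega$ and $\tilde{\omega}$ differ only in
one distinguished coordinate, which depends on the given point of $G$. Take
$n$ so large that $2L^{-n}\leq r$ and $2n^{2}L^{-n}\leq1/2$, and put
$\eta=L^{-4n}$.

Choose $u^{\prime}$ uniformly in the cube $|u^{\prime}-u|\leq L^{-2n}$. For
$x\in A$ write $x_{t}=\varphi(t,x,u)$ and $x_{t}^{\prime}=\varphi
(t,x,u^{\prime})$. By (\ref{L1}) and induction, $|x_{t}^{\prime}-x_{t}|\leq
L^{t-2n}$, which is (\ref{close}). Let
\[
\Phi_{j}:=f(\cdot,u_{n-1}^{\prime})\circ\cdots\circ f(\cdot,u_{j}^{\prime
}),\qquad\Phi_{n}:=\mathrm{id}.
\]
Fix $x\in A$ and $0\leq i<j\leq n$. Let $s$ be the coordinate of
$u_{j-1}^{\prime}$ which is distinguished at $(x_{j-1},u_{j-1})$, and fix all
other coordinates of $u^{\prime}$. The point $\Phi_{j}(x_{i}^{\prime})$ does
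not depend on $s$, while (\ref{L3}) and (\ref{L2}) give $|x_{n}^{\prime
}(s)-x_{n}^{\prime}(\tilde{s})|\geq L^{-n}|s-\tilde{s}|$. Hence the values of
$s$ with $|\Phi_{j}(x_{i}^{\prime})-x_{n}^{\prime}|\leq2\eta$ form a set of
diameter at most $4\eta L^{n}$, whose probability is at most $2L^{-n}$. There
are at most $n^{2}$ pairs $(i,j)$. By Fubini's theorem we can therefore fix
$u^{\prime}$ such that the set $A_{1}$ of all $x\in A$ with
\begin{equation}
|\Phi_{j}(x_{i}^{\prime})-x_{n}^{\prime}|>2\eta\quad\text{for all }0\leq
i<j\leq n \label{far}
\end{equation}
has volume at least $\vol(A)/2$.

Partition $\mathbb{R}^{D}$ into a grid of half-open cubes of side $\eta$, and
mark the cubes independently with probability $p=(2\cdot3^{D}n^{2})^{-1}$. Let
$A^{\prime}$ consist of those $x\in A_{1}$ for which the cube of
$x_{n}^{\prime}$ is marked, while no marked cube meets any of the balls
$B(\Phi_{j}(x_{i}^{\prime}),\eta)$, $i<j$. These balls meet at most
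$3^{D}n^{2}$ cubes, and by (\ref{far}) the cube of $x_{n}^{\prime}$ is not
among them. So each $x\in A_{1}$ belongs to $A^{\prime}$ with probability at
least $p/2$. For some marking $\vol(A^{\prime})\geq p\vol(A)/4$, which is at
least $n^{-3}\vol(A)$ for large $n$.

Suppose that $x,z\in A^{\prime}$, $i<j$ and $|x_{i}^{\prime}-z_{j}^{\prime
}|\leq L^{-5n}$. Applying (\ref{L1}) along the path of $z$, we get $|\Phi
_{j}(x_{i}^{\prime})-z_{n}^{\prime}|\leq\eta$. The cube of $z_{n}^{\prime}$ is
marked, which contradicts $x\in A^{\prime}$. This proves (\ref{separated}).
\end{proof}

The second lemma replaces random control values by a single list.

\begin{lemma}\label{Lemma_selection}
Let $\mathcal{G}$ be a finite nonvoid family of Borel functions $g:\Om
\rightarrow\lbrack0,1]$ with $\int g\,d\nu>0$, and put $\Lambda=2+\log
\#\mathcal{G}$. There are $\omega_{1},\omega_{2},\ldots\in\Om$ such that every
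$g\in\mathcal{G}$ has an index $i\geq1$ with
\[
g(\omega_{i})\geq\frac{i}{\Lambda}\int g\,d\nu.
\]
\end{lemma}

\begin{proof}
Choose the $\omega_{i}$ independently with distribution $\nu$, and put
$\hat{g}=\Lambda g/\int g\,d\nu$. The probability that $g$ has no such index is
\[
\prod_{i\geq1}\bigl(1-\nu\{\hat{g}\geq i\}\bigr)\leq\exp\Bigl(-\int\lfloor
\hat{g}\rfloor\,d\nu\Bigr)\leq e^{1-\Lambda}<\frac{1}{\#\mathcal{G}}.\qedhere
\]
\end{proof}

\begin{proposition}\label{Proposition_tower}
Let $(y,K)$ be one of the pairs $(y_{i},K_{i})$, let $O$ be a neighborhood of
$K$, and let $R>\lambda(y)$. There are $T\geq1$ and $q>d+1$ such that, for
arbitrarily large $n$, there exist pairwise disjoint compact sets
$X_{0},\ldots,X_{n+T-1}\subset W\cap O$, a Borel map $\kappa$ from their
union to $\Om$ with finitely many values, and $\eps>0$ with the following
properties, where $X_{n+T}:=X_{0}$.

(a) The interior of $X_{0}$ meets $K$, and $B(f(x,\kappa(x)),\eps)\subset
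X_{t+1}$ for all $x\in X_{t}$, $0\leq t<n+T$.

(b) For $t<n$ the map $\kappa$ has a constant value $u_{t}$ on $X_{t}$. For
every $x\in X_{0}$ the derivative of $\varphi(n,x,u)$ with respect to
$(u_{d+1},\ldots,u_{q-1})$ has rank $d$.

(c) The $\eps$-trajectories starting in $X_{n}$ generate at most $e^{Rn}$
words of length $T$.
\end{proposition}

We call such a family a \emph{tower} with \emph{levels} $X_{t}$ and period
$n+T$.

\begin{proof}
Apply Proposition \ref{Proposition_long} with a rate $R_{1}\in(\lambda(y),R)$.
Take $L$ as in Lemma \ref{Lemma_marker} and so large that it is a Lipschitz
constant on $Q$ for all maps $f(\cdot,\omega)$. For large $n$ apply that lemma
to the control and the set in Proposition \ref{Proposition_long}(iii). We
denote the resulting control and set by $u$ and $A$. Thus $A\subset U^{\prime
}$ and $\vol(A)\geq n^{-3}e^{-R_{1}n}$.

\emph{Step 1: The levels $X_{0},\ldots,X_{n}$.} Put $\eps_{t}=L^{2t-8n}$, and
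let $X_{t}$ be the closed $\eps_{t}$-neighborhood of $\varphi(t,A,u)$ in $M$.
Since $\eps_{t}\leq L^{-6n}$, these sets are pairwise disjoint by
(\ref{separated}). By (\ref{close}), $X_{t}$ lies within distance $2L^{-n}$ of
$K\cap\pr G$ for $t<n$, and $X_{n}$ lies within this distance of $P$. The
compact sets $G$, $P$, $P_{t}$ and $\mathcal{L}$ do not depend on $n$. Hence,
for large $n$, we have $X_{t}\subset W\cap O$, $X_{n}\subset U$, and
$X_{t}\times\{u_{t}\}\subset G_{0}$ for $t<n$. Moreover, $(x,(u_{0}
,\ldots,u_{q-1}))$ is late regular for all $x\in X_{0}$.

Put $\kappa=u_{t}$ on $X_{t}$ for $t<n$. Since $A\subset K$ and $L\eps_{t}
+\eps_{0}\leq\eps_{t+1}$, property (a) holds for $t<n$ and every $\eps\leq
\eps_{0}$. Property (b) follows because $\partial_{x}f$ is invertible on
$G_{0}$.

\emph{Step 2: Return probabilities on a grid.} Put $P_{0}:=X_{n}$ and
$P_{T}:=A$. For $0\leq t\leq T$ let $P_{t}^{+}$ be the closed $\eps_{0}
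$-neighborhood of $P_{t}$, so that $P_{T}^{+}=X_{0}$. For large $n$ these sets
lie in $W\cap O$. By Proposition \ref{Proposition_long}(i), the sets
$P_{1}^{+},\ldots,P_{T-1}^{+},X_{0},\ldots,X_{n}$ are then pairwise disjoint.

Let $\eps=(2L)^{-T}\eps_{0}$. A \emph{cell} is a nonvoid intersection of $M$
with a closed cube of the grid of side $\eps$ in $\mathbb{R}^{D}$. A cell
$C^{\prime}$ is an \emph{$\omega$-successor} of a cell $C$ if $\dist
(C^{\prime},f(C,\omega))\leq\eps$. Define functions $\psi_{T},\ldots,\psi_{0}$
from the cells to $[0,1]$ as follows. If $C\not \subset P_{t}^{+}$, put
$\psi_{t}(C)=0$. Otherwise put $\psi_{T}(C)=1$ and, for $t<T$,
\[
\psi_{t}(C)=\int g_{t,C}\,d\nu,\qquad g_{t,C}(\omega):=\min\{\psi
_{t+1}(C^{\prime})\mid C^{\prime}\text{ is an }\omega\text{-successor of
}C\}.
\]
The functions $g_{t,C}$ are Borel measurable.

For $x\in P_{t}$ let $\pi_{t}(x)$ be the probability that independent controls
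with distribution $\nu$ steer $x$ successively to $P_{t+1},\ldots,P_{T}$, with
$\pi_{T}=1$. Put $r_{t}=(2L)^{t}\eps\leq\eps_{0}$. We claim that
\begin{equation}
\psi_{t}(C)\geq\pi_{t}(x)\quad\text{if }x\in P_{t}\text{ and }C\subset
B(x,r_{t}). \label{psi}
\end{equation}
Such a cell lies in $P_{t}^{+}$, so the claim holds for $t=T$. For $t<T$,
every $\omega$-successor of $C$ lies within distance $Lr_{t}+2\eps\leq
r_{t+1}$ of $f(x,\omega)$. By backward induction, $g_{t,C}(\omega)\geq
\pi_{t+1}(f(x,\omega))$ whenever $f(x,\omega)\in P_{t+1}$. Integration over
$\omega$ gives (\ref{psi}). With Proposition \ref{Proposition_long}(ii) we obtain
\begin{equation}
\psi_{0}(C)\geq c\vol(A)\quad\text{for every cell }C\text{ which meets }X_{n}.
\label{psi0}
\end{equation}

\emph{Step 3: The remaining levels.} Apply Lemma \ref{Lemma_selection} to the
functions $g_{t,C}$ with $0\leq t<T$ and $\psi_{t}(C)>0$, and let $i(t,C)$ be
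the resulting indices. The number of cells in $Q$ is $O(\eps^{-D})$, hence
$\Lambda=O(n)$. For $0<t<T$ let $X_{n+t}\subset P_{t}^{+}$ be the union of the
cells with $\psi_{t}(C)>0$. Order the cells. For $0\leq t<T$ and $x\in
X_{n+t}$ let $C$ be the first cell with $x\in C$ and $\psi_{t}(C)>0$, and put
\[
\kappa(x):=\omega_{i(t,C)}.
\]
Every cell $C^{\prime}$ which meets $B(f(x,\kappa(x)),\eps)$ is a $\kappa
(x)$-successor of $C$. Therefore
\begin{equation}
\psi_{t+1}(C^{\prime})\geq\frac{i(t,C)}{\Lambda}\,\psi_{t}(C)>0.
\label{telescope}
\end{equation}
In particular $C^{\prime}\subset X_{n+t+1}$, which completes the proof of (a).

Let $(\omega_{i_{0}},\ldots,\omega_{i_{T-1}})$ be generated in this way by an
$\eps$-trajectory starting in $X_{n}$. Multiplying the inequalities
(\ref{telescope}) along the trajectory and using (\ref{psi0}), we find
\[
i_{0}i_{1}\cdots i_{T-1}\leq H:=\frac{\Lambda^{T}}{c\vol(A)}.
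\]
The number of tuples of positive integers with product at most $H$ is bounded by
\[
\sum_{i_{0},\ldots,i_{T-1}\leq H}\frac{H}{i_{0}\cdots i_{T-1}}\leq H(1+\log
H)^{T}.
\]
Since $H=O(n^{T+3}e^{R_{1}n})$ and $T$ is fixed, (c) holds for large $n$.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{Theorem_static}
Suppose that system (\ref{system}) and the compact set $Q$ satisfy (A1) and
(A2). For every $R>h_{inv}(Q)$ there are $\eps>0$ and a static feedback
$\kappa$ with margin $\eps$ such that $h_{\eps}(\kappa)\leq R$. Moreover,
\[
h_{inv}(Q)=\inf_{\kappa}h_{0}(\kappa)=\max_{i=1,\ldots,\ell}\lambda(y_{i}),
\]
where the infimum is taken over all static feedbacks.
\end{theorem}

\begin{proof}
By (\ref{trivial}) and (\ref{lower}) it suffices to construct $\kappa$ and
$\eps$ for every $R>\max_{i}\lambda(y_{i})$. Choose pairwise disjoint
neighborhoods of the sets $K_{i}$, and in each of them a tower with rate $R$.
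This defines $\kappa$ on the union $X$ of all levels of all towers.

By Lemma \ref{Lemma_classes} and property (a), from every $x\in Q$ some path
leads to the interior of the level $X_{0}$ of a tower. By continuity and
compactness there are finitely many \emph{chains}, numbered $\iota
=1,\ldots,J$, of compact sets $B_{\iota,k}$, $0\leq k\leq k_{\iota}$, and
control values $\omega_{\iota,k}$ such that
\begin{equation}
f(B_{\iota,k},\omega_{\iota,k})\subset\inte B_{\iota,k-1}\quad\text{and}\quad
B_{\iota,k-1}\subset W\qquad\text{for }1\leq k\leq k_{\iota}, \label{chains}
\end{equation}
the sets $B_{\iota,k_{\iota}}$ cover $Q$, and each $B_{\iota,0}$ lies in the
level $X_{0}$ of a tower. For $x\in Q\setminus X$ choose $(\iota,k)$ with
$x\in B_{\iota,k}$, minimizing first $k$ and then $\iota$. Then $k\geq1$, and
we put $\kappa(x)=\omega_{\iota,k}$.

For small $\eps>0$ this is a static feedback with margin $\eps$. Along an
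$\eps$-trajectory the number $k$ decreases until $X$ is reached. After a
bounded time the trajectory is therefore in the level $X_{0}$ of a tower, and
it then runs cyclically through the levels of this tower. By (b) and (c), each
period of length $n+T$ contributes at most $e^{Rn}$ words. Hence
$\#\mathcal{W}_{j}(\kappa,\eps)=O(e^{Rj})$ as $j\rightarrow\infty$.
\end{proof}

\begin{corollary}\label{Corollary_tau}
(i) For every fixed $\tau\geq1$ one has $h_{inv}(Q)=\inf_{\mathcal{C}_{\tau}
}h(\mathcal{C}_{\tau})$.

(ii) Suppose that $\vol(\partial Q)=0$ and that preimages of null sets under
the maps $f(\cdot,\omega)$, $\omega\in\Omega$, are null sets. Then
$h_{inv}(Q)$ does not change if trajectories are only required to stay in $Q$
instead of $W$.
\end{corollary}

\begin{proof}
Assertion (i) follows from Remark \ref{Remark_partition}. In (ii) the sets
$W(u)$ are enlarged by null sets only. Hence the modified entropy is at most
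$h_{inv}(Q)$ and still at least $\max_{i}\lambda(y_{i})$.
\end{proof}

The margin $\eps$ also makes the entropy visible in finite graphs. Let
$\mathcal{P}$ be a finite Borel partition of $Q$, and let $F:\mathcal{P}
\rightarrow\Omega$ satisfy $f(P,F(P))\subset W$ for all $P\in\mathcal{P}$.
Draw an edge with label $F(P)$ from $P$ to $P^{\prime}$ if $f(P,F(P))$ meets
$P^{\prime}$. The label sequences form a sofic shift. Its entropy
$h(\mathcal{P},F)$ is an upper bound for $h_{inv}(Q)$ of the kind computed in
\cite{TKZ}.

\begin{corollary}\label{Corollary_graph}
As the largest diameter of the elements of $\mathcal{P}$ tends to $0$, the
number $\inf_{F}h(\mathcal{P},F)$ converges to $h_{inv}(Q)$.
\end{corollary}

\begin{proof}
The lower bound follows from (\ref{trivial}). Take $\kappa$ and $\eps$ from
Theorem \ref{Theorem_static}, and let $L$ be a Lipschitz constant on $Q$ for
the maps $f(\cdot,\omega)$. Choose $z_{P}\in P$ and put $F(P)=\kappa(z_{P})$.
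If all diameters are at most $\eps/(L+1)$, then $f(P,F(P))\subset W$, and the
points $z_{P}$ along any walk in the graph form an $\eps$-trajectory. Hence
$h(\mathcal{P},F)\leq h_{\eps}(\kappa)$.
\end{proof}

\section{Relations to coder-controllers}\label{Section_coder}

The feedbacks constructed above generate few words, but they use many control
values. In this section the number of sensor values is reduced to the least
possible one.

\begin{definition}
Let $S=\{0,\ldots,N-1\}$. A \emph{memoryless coder} with $N$ symbols is a
Borel map $\gamma:Q\rightarrow S$. A \emph{window controller} of length
$\Delta\geq1$ is a map $\delta:S^{\Delta}\rightarrow\Omega$. The closed loop
with disturbances of size $\eps$ is
\[
s_{k}=\gamma(x_{k}),\qquad u_{k}=\delta(s_{k-\Delta+1},\ldots,s_{k}),\qquad
x_{k+1}\in B(f(x_{k},u_{k}),\eps).
\]
It is started with a state $x_{0}\in Q$ and a word $w=(s_{-\Delta+1}
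,\ldots,s_{-1})$. The pair $(x_{0},w)$ is \emph{safe} if all possible states
$x_{k}$, $k\geq1$, lie in $W$. We say that $(\gamma,\delta)$ renders $Q$
\emph{robustly invariant} if, for some $\eps>0$, every $x_{0}\in Q$ belongs to
a safe pair.
\end{definition}

\begin{remark}
The word $w$ is a single initial message of fixed length. Such a message is
needed for any scheme with $N$ symbols per step as soon as $r_{inv}(1)>N$.

Robustness also covers measurement errors. Let $L$ be a Lipschitz constant as
above, and suppose that the coder evaluates $\gamma$ at points $\hat{x}_{k}\in
Q$ with $|\hat{x}_{k}-x_{k}|\leq\alpha$. Under disturbances of size $\alpha$,
the $\hat{x}_{k}$ form a trajectory with disturbances of size $(L+2)\alpha$,
and $x_{k+1}\in B(f(\hat{x}_{k},u_{k}),(L+1)\alpha)$. So for small $\alpha$
the states remain in $W$ if $(\hat{x}_{0},w)$ is safe. In particular, $\gamma$
can be taken constant on the cubes of any sufficiently fine grid.
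\end{remark}

\begin{theorem}\label{Theorem_coder}
Suppose that system (\ref{system}) and the compact set $Q$ satisfy (A1) and
(A2), and let $N\geq2$.

(i) If $\log N>h_{inv}(Q)$, then there are a memoryless coder with $N$ symbols
and a window controller which render $Q$ robustly invariant.

(ii) If such a pair exists, then $\log N\geq h_{inv}(Q)$. If also (A3) holds,
then $\log N>h_{inv}(Q)$.

In particular, for the analytic systems of Proposition
\ref{Proposition_analytic} such a pair exists if and only if $\log
N>h_{inv}(Q)$.
\end{theorem}

While the state climbs a tower, the coder can predict where it will arrive at
the top. It can therefore send, one letter per level, the name of a control
word leading back to the base. But this word depends discontinuously on the
state, so that disturbances could mix the letters of different names. Steps 1
and 2 of the proof move the trajectory away from the discontinuities, at the
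cost of $d+1$ symbols per period.

\begin{proof}
(i) Choose $R$ and an integer $p>d+1$ with $h_{inv}(Q)<R<(1-1/p)\log N$. Take
disjoint towers with rate $R$, numbered $i=1,\ldots,\ell$, whose heights $n$
are large enough for Step 3. In Steps 1 to 3 we consider the $i$-th tower.

\emph{Step 1: Return words.} Let $\mathcal{V}\subset\Omega^{T}$ be the set of
words which $\kappa$ generates from $X_{n}$ without disturbances. By (c),
$\#\mathcal{V}\leq e^{Rn}$. By (a) and compactness there are closed coordinate
balls $E_{1},\ldots,E_{r}$, whose interiors cover $X_{n}$, and words
$v^{1},\ldots,v^{r}\in\mathcal{V}$ with
\begin{equation}
\varphi(t,E_{l},v^{l})\subset\inte X_{n+t}\quad\text{for }1\leq t\leq T.
\label{return}
\end{equation}
For $z\in X_{n}$ let $l(z)$ be the least $l$ with $z\in E_{l}$. This function
is locally constant outside $\Sigma:=\bigcup_{l}\partial E_{l}$, which is a
finite union of compact hypersurfaces.

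\emph{Step 2: Avoiding $\Sigma$.} Consider the affine space of all controls of
length $n$ which agree with $u$ except at the times $d+1,\ldots,q-1$. By (a)
and (b), $u$ has an open neighborhood $\Xi\subset(\Om)^{n}$ in this space, and
$X_{0}$ has an open neighborhood $O$, with the following properties. Every
$u^{\prime}\in\Xi$ satisfies $f(X_{t},u_{t}^{\prime})\subset\inte X_{t+1}$
for $t<n$, and $\varphi(n,x,\cdot)$ is a submersion on $\Xi$ for every $x\in
O$. Then
\[
O\times\Xi^{d+1}\rightarrow M^{d+1},\qquad(x,u^{0},\ldots,u^{d})\mapsto
\bigl(\varphi(n,x,u^{j})\bigr)_{j=0}^{d},
\]
is a $C^{1}$-submersion. The preimage of $\Sigma^{d+1}$ is a finite union of
$C^{1}$-submanifolds of codimension $d+1$, hence of dimension $\dim\Xi
^{d+1}-1$. Its projection to $\Xi^{d+1}$ is a null set. Fix $(u^{0}
,\ldots,u^{d})$ outside this set. By compactness there is $\alpha>0$ with
\begin{equation}
\max_{0\leq j\leq d}\dist(\varphi(n,x,u^{j}),\Sigma)\geq4\alpha\quad\text{for
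all }x\in X_{0}. \label{avoid}
\end{equation}
Again by compactness, there is $\alpha^{\prime}\in(0,\alpha]$ such that for
$z,z^{\prime}\in X_{n}$
\begin{equation}
\dist(z,\Sigma)\geq2\alpha\ \text{ and }\ |z-z^{\prime}|\leq\alpha^{\prime
}\quad\text{imply}\quad l(z)=l(z^{\prime}). \label{constant}
\end{equation}

Let $\Phi_{t}^{j}:X_{t}\rightarrow X_{n}$ be the map given by the controls
$u_{t}^{j},\ldots,u_{n-1}^{j}$. For $t\geq q$ it does not depend on $j$ and is
written $\Phi_{t}$. Take $\eps>0$ so small that every solution with $x_{0}\in
X_{0}$, control $u^{j}$ and disturbances of size $\eps$ satisfies
\begin{equation}
x_{t}\in X_{t}\quad\text{and}\quad|\Phi_{t}^{j}(x_{t})-\Phi_{0}^{j}
(x_{0})|\leq\alpha^{\prime}\qquad\text{for }0\leq t\leq n, \label{predict}
\end{equation}
and that (\ref{return}) persists under such disturbances.

\emph{Step 3: One period.} Assign to the elements of $\mathcal{V}$ distinct
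code words in $S^{n-q}$ of the following form. A code word starts with the
\emph{marker} $1\,0^{p+i}\,1$, where $0^{k}$ denotes a run of $k$ zeros. Of
the remaining letters, every $p$-th equals $1$. There are at least
$N^{(1-1/p)(n-q-p-i-2)}$ such words, and this exceeds $e^{Rn}$ for large $n$.
For $x\in X_{t}$ define $\gamma(x)$ as follows.
\begin{itemize}
\item If $0\leq t\leq d$, then $\gamma(x)=1$ if $\dist(\Phi_{t}^{t}
(x),\Sigma)\geq3\alpha$, and $\gamma(x)=0$ otherwise.
\item If $q\leq t<n$, then $\gamma(x)$ is the letter number $t-q+1$ in the
code word of $v^{l}$, where $l=l(\Phi_{t}(x))$.
\item On all other levels $\gamma(x)=1$.
\end{itemize}
Outside the towers put $\gamma=1$. The coder is well defined, since all levels
are disjoint.

Suppose that $x_{0}\in X_{0}$ and that the controller knows the tower and the
level. It applies $u_{0},\ldots,u_{d}$, which are common to all $u^{j}$. By
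(\ref{avoid}) and (\ref{predict}), one of the symbols $s_{0},\ldots,s_{d}$
equals $1$. Let $j$ be the first such index. The controller continues with
$u^{j}$ up to time $n$. By (\ref{predict}), the point $z=\Phi_{0}^{j}(x_{0})$
has distance at least $2\alpha$ from $\Sigma$. Hence (\ref{constant}) and
(\ref{predict}) give
\[
l(\Phi_{t}(x_{t}))=l(z)\quad\text{for }q\leq t\leq n.
\]
Thus the controller receives the code word of $v^{l(z)}$, and $x_{n}\in
E_{l(z)}$. It applies $v^{l(z)}$. By (\ref{return}) the state passes through
the remaining levels and is back in $X_{0}$ at time $n+T$. This procedure can
be repeated forever. In the resulting sequence of symbols, runs of at least
$p$ zeros occur only in the markers. So a marker reveals the tower and the level.

\emph{Step 4: The start and the window.} Take chains as in (\ref{chains}), and
decrease $\eps$ so that they too tolerate disturbances of size $\eps$. Let
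$k^{\ast}=\max_{\iota}k_{\iota}$, let $\tau^{\ast}$ be the largest period of
the towers, and put
\[
p^{\ast}=k^{\ast}+p+\ell,\qquad\Delta=p^{\ast}+J+3+k^{\ast}+2\tau^{\ast}.
\]
For $x_{0}\in B_{\iota,k_{\iota}}$ take the initial word $w=1\cdots
1\,0^{p^{\ast}+\iota}\,1$. The controller first applies $\omega_{\iota
,k_{\iota}},\ldots,\omega_{\iota,1}$ and then proceeds as in Step 3. This
keeps the state in $W$, and no run of zeros in $s_{0},s_{1},\ldots$ is longer
than $p^{\ast}$.

It remains to see that $u_{k}$ is a function of the last $\Delta$ symbols.
Suppose first that they contain a block $1\,0^{p^{\ast}+\iota}\,1$ with
$\iota\geq1$. This block must be the end of $w$. It reveals $\iota$ and $k$,
and it is followed by all of $s_{0},\ldots,s_{k}$, so $u_{k}$ is determined.
If there is no such block, then $k>k^{\ast}+2\tau^{\ast}$, and the last
$2\tau^{\ast}$ symbols were produced as in Step 3. They contain a complete
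marker and all symbols since the last visit to $X_{0}$. Again $u_{k}$ is
determined. This defines $\delta$ on all windows which occur, and (i) follows.

(ii) The first $n$ control values are determined by $\Delta-1+n$ symbols. Hence
$r_{inv}(n)\leq N^{\Delta-1+n}$ and $h_{inv}(Q)\leq\log N$. Now assume (A3).
By Theorem \ref{Theorem_static} it suffices to show that $\lambda(y)<\log N$
for each of the pairs $(y,K)=(y_{i},K_{i})$.

Choose $\alpha>0$, a map $\bar{\delta}:S^{\Delta}\rightarrow\Om$ close to
$\delta$, and an open cube $\Theta\subset\mathbb{R}^{m}$ centered at $0$ such
that $\bar{\delta}(\sigma)+\Theta\subset\Om$ and
\begin{equation}
|f(x,\bar{\delta}(\sigma)+\xi)-f(\hat{x},\delta(\sigma))|\leq\eps-\alpha
\label{dither}
\end{equation}
for all $\sigma\in S^{\Delta}$, $\xi\in\Theta$ and $x,\hat{x}\in Q$ with
$|x-\hat{x}|<\alpha$. Put
\[
\Gamma(x):=\{\gamma(\hat{x})\mid\hat{x}\in Q,\ |\hat{x}-x|<\alpha\}.
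\]
For each symbol $s$ the condition $s\in\Gamma(x)$ is open in $x$. Let $Z$ be
the set of all $(x,w)\in K\times S^{\Delta-1}$ such that every $\hat{x}\in M$
with $|\hat{x}-x|<\alpha$ lies in $Q$ and forms a safe pair with $w$. This set
is compact. Call $(x,w)\in Z$ \emph{ambiguous} if $\#\Gamma(x)\geq2$.

A \emph{move} from $(x,w)$ uses a symbol $s\in\Gamma(x)$ and a perturbation
$\xi\in\Theta$. It leads to the pair consisting of $f(x,\bar{\delta}(ws)+\xi)$
and the last $\Delta-1$ letters of $ws$. By (\ref{dither}), every move from
$Z$ leads to $Z$, with new state in $W$. The same holds for a move with
$s=\gamma(x)$ from any safe pair with $x\in K$. We distinguish two cases.

\emph{Case 1: From every pair in $Z$ an ambiguous pair can be reached by
finitely many moves (possibly none).} Choose $\xi_{0},\xi_{1},\ldots$
independently and uniformly in $\Theta$. Call a word of symbols admissible if,
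together with these perturbations, it defines a sequence of moves. Every
admissible word can be extended. By openness and compactness there are $k$ and
$\rho>0$ such that, from any pair in $Z$, with probability at least $\rho$ two
different words of length $k$ are admissible. Conditioning on the earlier
perturbations shows that the expected number of admissible words of length
$jk$ is at least $(1+\rho)^{j}$.

Let $n=jk+1$. Given the perturbations, each word $\sigma\in S^{\Delta-1+n}$
defines through $\bar{\delta}$ a control $u(\sigma,\xi)$ of length $n$. Every
$x\in K$ belongs to a safe pair, from which one move leads to $Z$. So the
expected number of words $\sigma$ with $x\in W(u(\sigma,\xi))$ is at least
$(1+\rho)^{j}$. Integrating over a neighborhood $V\subset K$ of $y$, we get
\[
\sup_{u\in\Omega^{n}}\vol(V\cap W(u))\geq(1+\rho)^{j}N^{-(\Delta-1+n)}
\vol(V).
\]
Hence $\lambda(y)\leq\log N-\frac{1}{k}\log(1+\rho)<\log N$.

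\emph{Case 2: From some $(x,w)\in Z$ no ambiguous pair can be reached.} Then
$\gamma$ is constant near every state reached from $(x,w)$ by moves. We claim
that the symbols of these moves do not depend on the perturbations. If this is
true for $s_{0},\ldots,s_{k-1}$, then $x_{k}$ depends continuously on
$(\xi_{0},\ldots,\xi_{k-1})\in\Theta^{k}$. Thus $s_{k}=\gamma(x_{k})$ is
locally constant on the connected set $\Theta^{k}$, and the claim follows by
induction.

Consequently there is one sequence $\bar{u}$ such that all controls $(\bar
{u}_{t}+\xi_{t})_{t\geq0}$ with $\xi_{t}\in\Theta$ keep $x$ in $W$ forever. By
(A3), for some $k$ the states reached at time $k$ contain a nonvoid open set
$O\subset K$. The control $(\bar{u}_{t})_{t\geq k}$ keeps all of $O$ in $W$
forever. By the definition of $K$, some path leads from $y$ to $O$. So a
single control keeps a neighborhood of $y$ in $W$ forever, and $\lambda
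(y)=0<\log N$.
\end{proof}

We illustrate the results by two examples.

\begin{example}
Let $f(x,\omega)=g(x)+\omega$ on $\mathbb{R}^{d}$ or on a torus, with $m=d$,
where $g$ is a $C^{1}$-map whose critical points form a null set. Every path
is regular, and (A1)--(A3) hold for all compact strongly invariant sets. Thus
both theorems apply regardless of the dynamics of $g$. After rescaling the
control, this class contains the circle maps in the examples of \cite{Col}.
\end{example}

\begin{example}
Let $f(x,\omega)=Ax+B\omega$ on $\mathbb{R}^{d}$, where $A$ is invertible,
$(A,B)$ is controllable and $0\in\Om$. Choose a matrix $F$ and a norm for
which $A+BF$ is a strict contraction, and let $Q$ be a small closed ball
around $0$ in this norm. Proposition \ref{Proposition_analytic} applies, and
$x\reach0$ for all $x\in Q$. So we may take $\ell=1$ and $y_{1}=0$.

Let $a$ be the product of the moduli of the eigenvalues of $A$ outside the
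unit circle. For every $r>0$ the set $\{x\mid|A^{t}x|\leq r\text{ for }0\leq
t\leq n\}$ has volume $a^{-n}e^{o(n)}$, cf. Bowen \cite{Bow}. For small $r$ it
is contained in $V\cap W(0)$, and for large $r$ a translate of it contains any
given set $V\cap W(u)$. Hence $h_{inv}(Q)=\lambda(0)=\log a$. Thus one binary
memoryless sensor suffices for robust invariance if and only if $a<2$.

The window of the controller cannot be omitted. Take $d=2$, $B=I$ and $A=\mu
I$ with $1<\mu<\sqrt{2}$, so that $a<2$. For $N=2$ and $\Delta=1$ only two
control values are available, and some nonzero linear functional has the same
value on both. Applied to the state, this functional obeys an unstable affine
recursion which does not depend on the symbols. So almost all states leave $Q$.
\end{example}

Several questions remain open. The proofs give no useful bounds for the window
length $\Delta$, the margin $\eps$ or the complexity of the partition in terms
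of $\log N-h_{inv}(Q)$, and accordingly no rate of convergence in Corollary
\ref{Corollary_graph}. We have not determined when the infimum in Theorem
\ref{Theorem_static} is attained. Finally, the clock is stored in the state at
a very fine scale. It would be of interest to know how much memory the sensor
needs when the size of the disturbances is prescribed.

\end{document}
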